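\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NP}{{\mathrm{N}\mathbb{P}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Kx}{k[X]}

\begin{document}

\title{A short proof of descent for monomial preorders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemper, Trung and Van Anh proved that the locus where an open and faithful local property fails cannot lose dimension when an ideal is replaced by its leading ideal with respect to a monomial preorder. We give a short, self-contained proof of their theorem, for every field and every monomial preorder. It uses no standard bases, no division algorithm, and no refinement of the preorder to a total order.
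\end{abstract}

\maketitle

\section*{Introduction}

A monomial preorder ranks the monomials of a polynomial ring $\Kx = k[x_1,\ldots,x_n]$ in a way that respects multiplication. Ties are allowed, and a variable may be smaller than $1$. Initial ideals in the sense of Gr\"obner bases and ideals of tangent cones are both leading ideals for such preorders. In each case one wants to know how much the leading ideal reveals about the singularities of the given ideal.

Kemper, Trung and Van Anh \cite{KTA} gave a general answer. Let $<$ be a monomial preorder, and let $\Kx_<$ be the ring obtained by inverting the polynomials with leading part $1$. Let $\PP$ be a property of local rings which is open and faithful in the sense recalled in Section 3, for instance regularity or the Cohen--Macaulay property, and write $\Spec_\NP$ for the locus where it fails. Their main theorem \cite[Theorem 4.2]{KTA} states that
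$$\dim \Spec_\NP(\Kx_</I) \le \dim \Spec_\NP\bigl(\Kx/L_<(I)\bigr)$$
for every ideal $I$ of $\Kx_<$, where $L_<(I)$ is the leading ideal. They also obtain an inclusion of loci \cite[Theorem 4.3]{KTA}. The purpose of this note is to give a simpler proof of both statements.

The main obstacle is to find an integral weight vector which yields the same leading ideals as $<$. Since descending chains of monomials may be infinite, the usual division process is not available. In \cite{KTA} the preorder is refined to a monomial order, and standard bases for the two are compared. The weight vector then comes from the finite determinacy of standard bases \cite[Corollary 1.7.9]{GP}, which in turn rests on Mora's normal form and Buchberger's criterion. We replace all of this by a count. The polynomials of degree at most $d$ in an ideal form a finite-dimensional space, and their leading parts span a space of the same dimension, whatever the preorder. Hilbert's basis theorem lets us choose one weight vector whose spans contain those of $<$ for all $d$. The spans must then be equal.

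The second simplification is to work with one prime of the locus at a time. A single ring then carries both the property $\PP$ and the dimension of that prime. We therefore need neither the correspondence between the minimal primes of an ideal and those of its homogenization, nor the dimension theorems \cite[Theorems 3.6 and 3.10]{KTA}. Apart from basic facts on noetherian rings, the proof quotes only Farkas' lemma, Krull's principal ideal theorem, and the dimension formulas for affine domains.

The individual devices are not new. Farkas' lemma is the standard tool for finding weights; see Sturmfels \cite[Proposition 1.11]{St} or Bruns and Conca \cite[Section 3]{BC}. Treating local orders by homogenization goes back to Lazard \cite{La}, and Hilbert functions are commonly used to turn an inclusion of initial ideals into an equality, as in Maclagan and Sturmfels \cite[Section 2.4]{MS}. Besides \cite{KTA}, the work closest to our Section 2 is that of Kaveh and Manon \cite[Proposition 8.10]{KM}. They combine Gr\"obner theory with homogenization to replace a rational weight matrix by one weight vector. The degeneration in Section 3 is the classical one \cite[Section 15.8]{Ei}, written as an extended Rees algebra as in \cite[Section 1]{KT}. The way in which the axioms on $\PP$ and Krull's theorem are applied to it is taken from \cite[Theorem 4.3 and Lemma 3.5]{KTA}.

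Section 1 contains the definitions and the linear algebra of leading parts. Section 2 constructs the weight vector, and Section 3 proves the theorem. Results of \cite{KTA} are numbered as in the arXiv version. Our reference for commutative algebra is \cite{Ei}.

\section{Monomial preorders and leading parts}

Let $k$ be a field and $\Kx = k[x_1,\ldots,x_n]$. A \emph{monomial preorder} is a strict partial order $<$ on the monomials such that incomparability is an equivalence relation and
$$x^a < x^b \iff x^ax^c < x^bx^c$$
for all monomials $x^a,x^b,x^c$. For example, each $w \in \ZZ^n$ defines the \emph{weight order} $<_w$, where $x^a <_w x^b$ means $w\cdot a < w \cdot b$.

The classes of mutually incomparable monomials are totally ordered by $<$. Write $x^a \le x^b$ if $x^b < x^a$ does not hold. This relation is transitive and is preserved by multiplication with a monomial. Hence inequalities between monomials can be multiplied with each other, and the product is strict as soon as one factor is strict.

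The \emph{leading part} $L_<(f)$ of a polynomial $f \ne 0$ is the sum of its terms in the largest class occurring in $f$. We put $L_<(0) = 0$. The rule for multiplying inequalities gives
\begin{equation} \label{mult}
L_<(fg) = L_<(f)L_<(g).
\end{equation}
For a $k$-subspace $V$ of $\Kx$, let $L_<(V)$ be the $k$-span of all $L_<(f)$ with $f \in V$. If $V$ is an ideal, then so is $L_<(V)$ by \eqref{mult}, and it is called the \emph{leading ideal} of $V$.

Again by \eqref{mult}, the set $S_<$ of polynomials with leading part $1$ is multiplicative. Put $\Kx_< = S_<^{-1}\Kx$. The rule $L_<(f/u) = L_<(f)$ for $u \in S_<$ is a well-defined extension of $L_<$ to $\Kx_<$ which still satisfies \eqref{mult}. An ideal $I$ of $\Kx_<$ and its contraction $I^* = I \cap \Kx$ have the same leading parts. So the leading ideal of $I$, that is, the ideal of $\Kx$ generated by these parts, is $L_<(I) = L_<(I^*)$.

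\begin{Lemma} \label{linear}
Let $V$ be a $k$-subspace of $\Kx$.
\begin{enumerate}
\item[(a)] If $1 \in L_<(V)$, then $V \cap S_< \ne \emptyset$.
\item[(b)] If $V$ is finite-dimensional, then $\dim_k L_<(V) = \dim_k V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a class $\gamma$, let $V_\gamma$ be the space of all $f \in V$ having no monomial in a class above $\gamma$. Let $p_\gamma \colon V_\gamma \to \Kx$ be the linear map which keeps the terms in $\gamma$. Its nonzero values are exactly the leading parts of class $\gamma$ of elements of $V$. Hence
$$L_<(V) = \bigoplus_\gamma p_\gamma(V_\gamma),$$
and (a) follows. In (b), only finitely many classes $\gamma_1 < \cdots < \gamma_s$ occur in $V$. The spaces $p_{\gamma_j}(V_{\gamma_j})$ are isomorphic to the successive quotients of the chain $0 \subseteq V_{\gamma_1} \subseteq \cdots \subseteq V_{\gamma_s} = V$, so their dimensions add up to $\dim_k V$.
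\end{proof}

\section{Reduction to weight orders}

We first treat finitely many monomials. We use Farkas' lemma in the following form \cite[Section 7.3]{Sc}: if $c \in \QQ^n$ is not a nonnegative rational combination of the elements of a finite set $C \subseteq \QQ^n$, then some $v \in \ZZ^n$ satisfies $v \cdot c < 0$ and $v \cdot c' \ge 0$ for all $c' \in C$.

\begin{Lemma} \label{weight}
For every finite set $M$ of monomials there is $w \in \ZZ^n$ such that $<$ and $<_w$ agree on $M$.
\end{Lemma}

\begin{proof}
Put $C = \{b-a \mid x^a, x^b \in M,\ x^a \le x^b\}$, and let $x^p < x^q$ be in $M$. Suppose that $p-q$ is a nonnegative rational combination of $C$. Clearing denominators and allowing repeated summands, we get $N(p-q) = \sum_j (b_j-a_j)$ with $N \ge 1$ and $x^{a_j} \le x^{b_j}$. Then the two sides of the strict inequality
$$x^{Np}\prod_j x^{a_j} < x^{Nq}\prod_j x^{b_j}$$
are equal, which is absurd. So there is $v \in \ZZ^n$ which is nonnegative on $C$ and satisfies $v \cdot p < v \cdot q$.

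Let $w$ be the sum of these vectors $v$, one for each pair $x^p < x^q$ in $M$. For monomials in $M$, the relation $x^a \le x^b$ implies $w\cdot a \le w \cdot b$, and $x^a < x^b$ implies $w \cdot a < w \cdot b$. This proves the lemma.
\end{proof}

The next statement is \cite[Theorem 3.2]{KTA}, the step for which that paper needs standard bases.

\begin{Theorem} \label{approx}
For ideals $I_1,\ldots,I_r$ of $\Kx$ there is $w \in \ZZ^n$ with $L_<(I_j) = L_{<_w}(I_j)$ for all $j$.
\end{Theorem}

\begin{proof}
For an ideal $I$, let $I_{\le d}$ be the space of its elements of total degree at most $d$. Let $z$ be a new variable. If $f \in I_{\le d}$, then $f$ and all $x_if$ lie in $I_{\le d+1}$. Hence, for every monomial preorder $\prec$,
$$H_\prec(I) := \bigoplus_{d \ge 0} L_\prec(I_{\le d})\,z^d$$
is an ideal of the noetherian ring $k[z,zx_1,\ldots,zx_n]$.

For each $I \in \{I_1,\ldots,I_r\}$, choose finitely many generators of $H_<(I)$ of the form $L_<(g)z^d$ with $g \in I_{\le d}$. By Lemma \ref{weight} there is one $w \in \ZZ^n$ with $L_<(g) = L_{<_w}(g)$ for all the chosen $g$. Then $H_<(I) \subseteq H_{<_w}(I)$, that is,
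$$L_<(I_{\le d}) \subseteq L_{<_w}(I_{\le d}) \quad \text{for all } d.$$
By Lemma \ref{linear}(b), both spaces have dimension $\dim_k I_{\le d}$, so they are equal. Taking the union over $d$ gives $L_<(I) = L_{<_w}(I)$.
\end{proof}

The role of the variable $z$ is already visible for $n = 1$.

\begin{Example}
The ideal $I = (x-x^2)$ has leading ideal $(x^2)$ if $1 < x$, and $(x)$ if $x < 1$. So one leading ideal of $I$ can be strictly contained in another. The corresponding ideals $H_<(I)$ of $k[z,zx]$ are generated by $(zx)^2$ and by $z(zx)$, and neither contains the other.
\end{Example}

\section{Descent of local properties}

Let $\PP$ be a property of local rings. For a noetherian ring $B$, let $\Spec_\NP(B)$ be the set of primes $P$ such that $B_P$ does not have $\PP$. As usual, $V(J)$ is the set of primes containing an ideal $J$. Following \cite{KTA}, we call $\PP$ \emph{open} if $\Spec_\NP(B)$ is closed whenever $B$ is a finitely generated algebra over a field. We call $\PP$ \emph{faithful} if a noetherian local ring $(A,\mm)$ has $\PP$ in each of the following cases:
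\begin{enumerate}
\item[(F1)] $A[t]_{\mm A[t]}$ has $\PP$, where $t$ is a variable;
\item[(F2)] $A/tA$ has $\PP$ for some non-zerodivisor $t \in \mm$.
\end{enumerate}
From now on, $\PP$ is open and faithful, and $<$ is an arbitrary monomial preorder. The two parts of the following theorem are \cite[Theorems 4.2 and 4.3]{KTA}.

\begin{Theorem} \label{main}
Let $I$ be an ideal of $\Kx_<$.
\begin{enumerate}
\item[(a)] $\dim \Spec_\NP(\Kx_</I) \le \dim \Spec_\NP\bigl(\Kx/L_<(I)\bigr)$.
\item[(b)] If $J \supseteq I$ is an ideal of $\Kx_<$ with $V(J/I) \subseteq \Spec_\NP(\Kx_</I)$, then
$$V\bigl(L_<(J)/L_<(I)\bigr) \subseteq \Spec_\NP\bigl(\Kx/L_<(I)\bigr).$$
\end{enumerate}
\end{Theorem}

Both parts will be read off from a statement about a single prime of $\Kx$.

\begin{Proposition} \label{prime}
Let $I \subseteq P$ be ideals of $\Kx$ with $P$ prime, and let $Q$ be a prime containing $L_<(P)$.
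\begin{enumerate}
\item[(a)] If $(\Kx/L_<(I))_Q$ has $\PP$, then so does $(\Kx/I)_P$.
\item[(b)] If $Q$ is minimal over $L_<(P)$, then $\dim \Kx/Q = \dim \Kx/P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Theorem \ref{approx}, applied to $I$ and $P$, we may assume that $<$ is $<_w$ with $w \in \ZZ^n$. Inside $T = \Kx[t,t^{-1}]$ consider the polynomial ring
$$R = k[t^{w_1}x_1,\ldots,t^{w_n}x_n,t].$$
It is spanned by the monomials $x^at^m$ with $m \ge w \cdot a$, and $R[t^{-1}] = T$. Let $\pi \colon R \to \Kx$ be the $k$-algebra map with $\pi(t^{w_i}x_i) = x_i$ and $\pi(t) = 0$. It is surjective with kernel $tR$.

For an ideal $J$ of $\Kx$ put $J' = JT \cap R$. This ideal is spanned by the elements $ft^m$, where $0 \ne f \in J$ and $m$ is at least the largest weight $w \cdot a$ of a monomial of $f$. The map $\pi$ sends $ft^m$ to $L_<(f)$ if $m$ equals that weight, and to $0$ otherwise. Thus $\pi(J') = L_<(J)$, and we have
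\begin{align}
R/(J',t) &\cong \Kx/L_<(J), \label{special}\\
R/J' &\subseteq (R/J')[t^{-1}] = (\Kx/J)[t,t^{-1}]. \label{generic}
\end{align}
By \eqref{generic}, $t$ is a non-zerodivisor on $R/I'$, and $P'$ is a prime not containing $t$. The prime $Q' := \pi^{-1}(Q)$ contains $t$, and $I' \subseteq P' \subseteq Q'$.

(a) By \eqref{special}, the ring $(R/(I',t))_{Q'}$ has $\PP$. Hence $(R/I')_{Q'}$ has $\PP$ by (F2), and $(R/I')_{P'}$ has $\PP$ by openness. Since $t \notin P'$, formula \eqref{generic} identifies the last ring with the localization of $(\Kx/I)[t,t^{-1}]$ at the extension of $P$. This is $A[t]_{\mm A[t]}$, where $A = (\Kx/I)_P$ and $\mm = PA$. So $A$ has $\PP$ by (F1).

(b) The dimension of an affine domain is its transcendence degree, so \eqref{generic} gives $\dim R/P' = \dim \Kx/P + 1$. By \eqref{special}, the prime $Q'/P'$ is minimal over the nonzero element $t$ of the affine domain $R/P'$. It has height one by Krull's principal ideal theorem. Therefore
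\[
\dim \Kx/Q = \dim R/Q' = \dim R/P' - 1 = \dim \Kx/P. \qedhere
\]
\end{proof}

It remains to pass from $\Kx$ to $\Kx_<$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $Z = \Spec_\NP(\Kx/L_<(I))$, viewed as a subset of $\Spec \Kx$. Let $P \supseteq I$ be a prime of $\Kx_<$ such that $(\Kx_</I)_P = (\Kx/I^*)_{P^*}$ does not have $\PP$. Proposition \ref{prime}(a), applied to $I^* \subseteq P^*$, gives
\begin{equation} \label{inclusion}
V(L_<(P)) \subseteq Z.
\end{equation}

(a) As $P^*$ does not meet $S_<$, the ideal $L_<(P) = L_<(P^*)$ is proper by Lemma \ref{linear}(a). Let $Q$ be one of its minimal primes. By Proposition \ref{prime}(b) and \eqref{inclusion},
$$\dim \Kx_</P \le \dim \Kx/P^* = \dim \Kx/Q \le \dim Z.$$
This holds for every $P$ as above, which proves (a).

(b) We may assume that $J$ is proper. Since $\Kx_<$ is noetherian, $J$ contains a product $P_1\cdots P_r$ of primes $P_i \supseteq J$, not necessarily distinct. By \eqref{mult},
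$$L_<(P_1)\cdots L_<(P_r) \subseteq L_<(J).$$
So every prime containing $L_<(J)$ contains some $L_<(P_i)$, and hence lies in $Z$ by \eqref{inclusion}.
\end{proof}

\begin{Remark}
The dimension results which precede the theorem in \cite{KTA} can now be read off as well. Let $I$ be a proper ideal of $\Kx_<$. The product argument above shows that $V(L_<(I))$ is the union of the sets $V(L_<(P))$, where $P$ runs through the minimal primes of $I$. By Lemma \ref{linear}(a) and Proposition \ref{prime}(b), each of these sets is nonempty and has pure codimension $\height P$. Hence $\height L_<(I) = \height I$, and $\Kx/L_<(I)$ is equidimensional whenever $\Kx/I^*$ is. This recovers \cite[Theorems 3.6 and 3.10(a)]{KTA}, which extend a theorem of Kalkbrener and Sturmfels \cite{KS}.
\end{Remark}

\end{document}
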